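\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[final]{hyperref}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Yang-Mills in Lorenz gauge via the Weyl equation]{The Weyl equation and a short proof of finite-energy local well-posedness for the Yang-Mills equations in Lorenz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Selberg and Tesfahun that the Yang-Mills equations on $\R^{1+3}$ are locally well posed in Lorenz gauge for data with finite energy. We evolve the curvature by a first-order Weyl equation instead of a wave equation. The resulting system has only three nonlinear terms, all bilinear. Once their symbols have been examined, they can be estimated by the H\"older and Sobolev inequalities and the linear Strichartz estimates. No bilinear space-time estimate is quoted.
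\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Intro}

Fix a compact Lie group $G$, realised as a closed subgroup of $U(n)$. We give its Lie algebra $\g$ the inner product $\operatorname{Re}\tr(XY^*)$, for which every map $[X,\cdot]$ is skew-adjoint. A potential $A_\alpha \colon \R^{1+3} \to \g$, $0 \le \alpha \le 3$, determines covariant derivatives $D_\alpha = \partial_\alpha + [A_\alpha,\cdot]$ and a curvature $F = F[A]$,
\[
  F_{\alpha\beta} = \partial_\alpha A_\beta - \partial_\beta A_\alpha + [A_\alpha,A_\beta].
\]
The \emph{Yang-Mills equations} are
\begin{equation}\label{YM}
  D^\alpha F_{\alpha\beta} = 0 \qquad (0 \le \beta \le 3).
\end{equation}
Indices are raised with the metric $\diag(-1,1,1,1)$. Repeated Greek indices are summed from $0$ to $3$, and repeated Latin ones from $1$ to $3$. We write $t = x^0$, $\partial = (\partial_t,\nabla)$, $\square = -\partial_t^2 + \Delta$ and $\angles{\cdot} = (1+\abs{\cdot}^2)^{1/2}$. Further, $H^r = H^r(\R^3)$, $H^\infty = \bigcap_r H^r$ and $S_T = (-T,T) \times \R^3$.

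\subsection{Gauge conditions}

Because of gauge invariance, \eqref{YM} determines $A$ only after a gauge has been fixed. For regular data in the temporal gauge $A_0 = 0$, the Cauchy problem was solved by Segal \cite{Segal} and by Eardley and Moncrief \cite{EM}. Klainerman and Machedon \cite{KM95} reached the energy class by exploiting null structure in local Coulomb gauges, and Oh \cite{Oh} later reproved their theorem using the Yang-Mills heat flow. Tao \cite{Tao03} treated small temporal-gauge data in $H^s$, $s > 3/4$.

This paper concerns the Lorenz gauge,
\begin{equation}\label{Lorenz}
  \partial^\alpha A_\alpha = 0.
\end{equation}
Selberg and Tesfahun \cite{ST} found null structure in this gauge and proved local well-posedness for finite-energy data. Tesfahun \cite{Te} and Pecher \cite{Pe17} then went below the energy norm, and \cite{Te} also proves unconditional uniqueness. All three papers solve a system of wave equations for the pair $(A,F)$, in which the equation for $F$ contains several kinds of null forms as well as cubic and quartic terms. All three estimate these terms with the atlas of product laws of D'Ancona, Foschi and Selberg \cite{Atlas}. Our aim is to prove the theorem of \cite{ST} without that equation and without the atlas.

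\subsection{The Cauchy problem}

We prescribe $(A,\partial_t A)(0) = (a,\dot a)$. The initial curvature $f$ is then given by
\[
  f_{ij} = \partial_i a_j - \partial_j a_i + [a_i,a_j],
  \qquad
  f_{0i} = \dot a_i - \partial_i a_0 + [a_0,a_i].
\]

\begin{definition}
A pair $(a,\dot a) \in H^s \times H^{s-1}$ is a \emph{Lorenz-gauge $H^s$ data set} if
\begin{equation}\label{Constraints}
  \dot a_0 = \partial^i a_i, \qquad \partial^i f_{0i} + [a^i,f_{0i}] = 0.
\end{equation}
It has \emph{finite energy} if $f \in L^2$.
\end{definition}

Since $H^1 \subset L^4$, the energy is finite when $s = 1$. The following statement therefore contains the main theorem of \cite{ST}, where the data are in $H^1$ and $15/16 < s < 1$.

\begin{theorem}\label{MainThm}
Let $15/16 \le s < 1$. For every $R > 0$ there is a $T > 0$ with the following property. For every Lorenz-gauge $H^s$ data set such that
\begin{equation}\label{Ball}
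  \norm{a}_{H^s} + \norm{\dot a}_{H^{s-1}} + \norm{f}_{L^2} \le R,
\end{equation}
equations \eqref{YM} and \eqref{Lorenz} have a solution on $S_T$ with these data and with
\begin{equation}\label{SolutionSpace}
  A \in C([-T,T];H^s) \cap C^1([-T,T];H^{s-1}), \qquad F \in C([-T,T];L^2).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] The solution is unique in a subspace of \eqref{SolutionSpace}, specified in Definition \ref{Spaces}.
\item[(ii)] The map $(a,\dot a,f) \mapsto (A,F)$ is Lipschitz from the set \eqref{Ball}, with the norm of $H^s \times H^{s-1} \times L^2$, into the space \eqref{SolutionSpace}.
\item[(iii)] If $(a,\dot a,f) \in H^{s+k} \times H^{s+k-1} \times H^k$ for an integer $k \ge 1$, then
\[
  (\partial_t^j A, \partial_t^j F) \in C([-T,T]; H^{s+k-j} \times H^{k-j}) \qquad (0 \le j \le k+1).
\]
\item[(iv)] The energy $\int_{\R^3} \abs{F(t,x)}^2 \, dx$ is independent of $t$.
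\end{enumerate}
\end{theorem}

We keep two ideas from \cite{ST}: the curvature is treated as a separate unknown, and $[A^\alpha,\partial_\alpha \phi]$ is a null form in Lorenz gauge. The proof is shortened in three ways.

First, we encode $F$ in a spinor field $\Phi$. Schematically, the equations become
\[
  \square A = A^\alpha \partial_\alpha A + A\Phi, \qquad \sigma^\alpha \partial_\alpha \Phi = \sigma^\alpha A_\alpha \Phi,
\]
where $\sigma^\alpha$ are the Pauli matrices. This way of writing the field equations is classical; see \cite{LU} for Maxwell fields and \cite{PR} for Yang-Mills fields. The Lorenz-gauge null structure of the Dirac coupling is also known, from D'Ancona, Foschi and Selberg \cite{DFS} and from Huh and Oh \cite{HO}. Pecher \cite{Pe21} uses it for a Dirac field coupled to \eqref{YM}, while retaining the wave equation for $F$. Here it is applied to the curvature itself.

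Second, we use only a crude bound for the two null symbols, which gains one fifth of a power of the lowest frequency. Bounds of this general type are standard, see \cite{KS}. We iterate with modulation exponent $3/4$, close to the exponent used for the potential in \cite{Te,Pe17}. With this choice, both null form estimates follow from one convolution inequality, whose proof needs only the Strichartz and Sobolev inequalities.

Third, we do not derive equations for the constraint violations of the iterated system. For smooth data, its solution is identified with the classical Yang-Mills solution by uniqueness.

Section \ref{Null} contains the symbol computations, and section \ref{Eqs} the equations and the facts we need about smooth solutions. Section \ref{LWP} reduces Theorem \ref{MainThm} to three bilinear estimates, which are proved in section \ref{Nonlinear}. Throughout, $s$ is fixed as in the theorem.

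\section{Lorenz-gauge symbol identities}\label{Null}

Let $\sigma^0$ be the $2 \times 2$ identity matrix and $\sigma = (\sigma^1,\sigma^2,\sigma^3)$ the Pauli matrices. They are Hermitian, and
\begin{equation}\label{Pauli}
  \sigma^j \sigma^k = \delta^{jk} + i \varepsilon^{jkl} \sigma^l.
\end{equation}
For $\zeta = (\tau,\xi) \in \R^{1+3}$ put
\[
  L(\zeta) = \angles{\abs{\tau} - \abs{\xi}}, \qquad M(\zeta) = \tau + \sigma \cdot \xi.
\]
Thus $iM$ is the symbol of the Weyl operator $\sigma^\alpha \partial_\alpha$. The eigenvalues of $M$ are $\tau \pm \abs{\xi}$, so the matrix $\angles{M} = (1+M^2)^{1/2}$ satisfies $\angles{M} \ge L$.

In a bilinear interaction, $\zeta_1$ will be the frequency of the potential, $\zeta_2$ that of the other factor, and $\zeta_0 = \zeta_1 + \zeta_2$ that of the product. We write
\[
  \zeta_j = (\tau_j,\xi_j), \qquad L_j = L(\zeta_j), \qquad N_j = \angles{\xi_j}, \qquad N = \min(N_0,N_1,N_2).
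\]
For an amplitude $c = (c_0,\mathbf c) \in \C^{1+3}$ at frequency $\zeta_1$, the Lorenz condition reads
\begin{equation}\label{LorenzSymbol}
  \tau_1 c_0 = \xi_1 \cdot \mathbf c.
\end{equation}

\begin{lemma}\label{Identities}
Suppose that $\tau_0\tau_1\tau_2 \ne 0$. Set $v_j = \xi_j/\tau_j$, $\omega_j = (\abs{\xi_j}^2 - \tau_j^2)/\tau_j$ and $\omega = \omega_1 + \omega_2 - \omega_0$. Then
\begin{equation}\label{Velocities}
  \abs{v_1 - v_2}^2 = \Bigl( \frac1{\tau_1} + \frac1{\tau_2} \Bigr) \omega,
  \qquad
  \abs{v_1 - v_0}^2 = \Bigl( \frac1{\tau_1} - \frac1{\tau_0} \Bigr) \omega.
\end{equation}
If $c$ satisfies \eqref{LorenzSymbol}, then
\begin{align}
  \label{WaveIdentity}
  -\tau_2 c_0 + \xi_2 \cdot \mathbf c &= \tau_2 (v_2 - v_1) \cdot \mathbf c,
  \\
  \label{WeylIdentity}
  2\sigma^\alpha c_\alpha &= (\sigma \cdot \mathbf c)(1 + \sigma \cdot v_1) + (1 + \sigma \cdot v_1)(\sigma \cdot \mathbf c).
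\end{align}
\end{lemma}

\begin{proof}
Since $\tau_0 = \tau_1 + \tau_2$ and $\tau_0 v_0 = \tau_1 v_1 + \tau_2 v_2$, we have
\[
  \omega = \tau_1\abs{v_1}^2 + \tau_2\abs{v_2}^2 - \tau_0\abs{v_0}^2 = \frac{\tau_1\tau_2}{\tau_0} \abs{v_1 - v_2}^2,
  \qquad
  v_1 - v_0 = \frac{\tau_2}{\tau_0}(v_1 - v_2).
\]
This gives \eqref{Velocities}. Condition \eqref{LorenzSymbol} says that $c_0 = v_1 \cdot \mathbf c$, which gives \eqref{WaveIdentity}. By \eqref{Pauli}, the right side of \eqref{WeylIdentity} equals $2\sigma \cdot \mathbf c + 2 v_1 \cdot \mathbf c = 2\sigma^\alpha c_\alpha$.
\end{proof}

\begin{lemma}\label{Symbols}
Suppose that either $\abs{\xi_1} < 1$ or \eqref{LorenzSymbol} holds. Then, for all $\psi,\chi \in \C^2$,
\begin{align}
  \label{WaveSymbol}
  \abs{-\tau_2 c_0 + \xi_2 \cdot \mathbf c} &\lesssim N^{-1/5} (L_0L_1L_2)^{1/5} \abs{c} \, \abs{\zeta_2},
  \\
  \label{WeylSymbol}
  \abs{\angles{\sigma^\alpha c_\alpha \psi, \chi}} &\lesssim N^{-1/5} L_1^{1/5} \abs{c} \, \bigl\vert \angles{M(\zeta_2)}^{1/5} \psi \bigr\vert \, \bigl\vert \angles{M(\zeta_0)}^{1/5} \chi \bigr\vert.
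\end{align}
\end{lemma}

\begin{proof}
For \eqref{WaveSymbol}, put $K = L_0L_1L_2$. For \eqref{WeylSymbol}, we may assume by orthogonal decomposition that $M(\zeta_2)\psi = \lambda_2\psi$ and $M(\zeta_0)\chi = \lambda_0\chi$, and we put $K = \angles{\lambda_0} L_1 \angles{\lambda_2}$. In both cases $K \ge \max L_j \ge 1$, and we must improve the trivial bound by the factor $(K/N)^{1/5}$. So we may assume that $K \le N/10$.

Then $N \ge 10$ and $\abs{\xi_1} \ge 1$, so \eqref{LorenzSymbol} holds. Also $\abs{\tau_j} \sim \abs{\xi_j} \gtrsim N$, and hence $\abs{\omega_j} \lesssim K$, for each $j$. By \eqref{Velocities},
\[
  \abs{v_1 - v_2} + \abs{v_1 - v_0} \lesssim (K/N)^{1/2} \le (K/N)^{1/5}.
\]
Now \eqref{WaveSymbol} follows from \eqref{WaveIdentity}. Since $1 + \sigma \cdot v_2 = M(\zeta_2)/\tau_2$,
\[
  \abs{(1 + \sigma \cdot v_1)\psi} \le \bigl( \abs{\lambda_2/\tau_2} + \abs{v_1 - v_2} \bigr) \abs{\psi} \lesssim (K/N)^{1/5} \abs{\psi},
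\]
and likewise $\abs{(1 + \sigma \cdot v_1)\chi} \lesssim (K/N)^{1/5}\abs{\chi}$. As $1 + \sigma \cdot v_1$ is Hermitian, \eqref{WeylSymbol} follows from \eqref{WeylIdentity}.
\end{proof}

\section{The equations as a wave-Weyl system}\label{Eqs}

The identities in the next two subsections hold, in the sense of distributions, for all $A$ as in \eqref{SolutionSpace}. This follows by mollification, since multiplication is continuous from $H^s \times H^{s-1}$ to distributions and $H^s \subset L^4$.

\subsection{Wave equation for $A$}

For any potential $A$, with $F = F[A]$ and $h = \partial^\alpha A_\alpha$, direct expansion gives
\begin{equation}\label{Expansion}
  D^\alpha F_{\alpha\beta} + D_\beta h = \square A_\beta + [A^\alpha,\partial_\alpha A_\beta] + [A^\alpha,F_{\alpha\beta}].
\end{equation}
A solution of \eqref{YM} and \eqref{Lorenz} therefore satisfies
\begin{equation}\label{Wave}
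  \square A_\beta = - [A^\alpha,\partial_\alpha A_\beta] - [A^\alpha,F_{\alpha\beta}].
\end{equation}

\subsection{Weyl equation for $F$}

Put $E = (F_{01},F_{02},F_{03})$, $B = (F_{23},F_{31},F_{12})$ and $\mathbf D = (D_1,D_2,D_3)$. Together with the Bianchi identity $D_\alpha F_{\beta\gamma} + D_\beta F_{\gamma\alpha} + D_\gamma F_{\alpha\beta} = 0$, equation \eqref{YM} says that
\[
  D_0 E = -\mathbf D \times B, \qquad D_0 B = \mathbf D \times E, \qquad \mathbf D \cdot E = \mathbf D \cdot B = 0.
\]
Define
\[
  \Phi = \Phi[F] = \sigma \cdot (E - iB),
\]
with values in $M_{2,2}(\C) \otimes_\R \g$. The scalar $i$ and the matrices $\sigma^\alpha$ act on the first factor, by left multiplication, and commutators act on the second. By \eqref{Pauli},
\[
  \sigma^\alpha D_\alpha \Phi = \mathbf D \cdot (E - iB) + \sigma \cdot \bigl( D_0(E - iB) + i\mathbf D \times (E - iB) \bigr) = 0.
\]
In other words,
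\begin{equation}\label{Weyl}
  \sigma^\alpha \partial_\alpha \Phi = -\sigma^\alpha [A_\alpha,\Phi].
\end{equation}

With the Hilbert-Schmidt norm on $M_{2,2}(\C)$ we have $\abs{\Phi[F]}^2 = \sum_{\alpha,\beta} \abs{F_{\alpha\beta}}^2 = \abs{F}^2$. For an arbitrary $\Phi \in M_{2,2}(\C) \otimes_\R \g$, let $F^\Phi$ be the $2$-form defined by $E_j - iB_j = \frac12 \tr(\sigma^j\Phi)$, the trace being taken in the first factor. The map $\Phi \mapsto F^\Phi$ is real-linear and is a left inverse of $F \mapsto \Phi[F]$.

\subsection{Smooth solutions and smooth data}

The two lemmas below are known. We include their proofs for completeness.

\begin{lemma}\label{Classical}
A Lorenz-gauge data set in $H^\infty$ has a solution $A \in C^\infty(I;H^\infty)$ of \eqref{YM} and \eqref{Lorenz} on an open interval $I \ni 0$, such that $\norm{A(t)}_{H^3} + \norm{\partial_t A(t)}_{H^2}$ is unbounded near each finite endpoint of $I$. Its energy is constant.
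\end{lemma}

\begin{proof}
With $F = F[A]$, \eqref{Wave} is a semilinear wave equation whose right side is a polynomial in $(A,\partial A)$. Since $H^2$ is an algebra, the classical energy method (see for example \cite{Sogge}) gives a maximal solution in $C^\infty(I;H^\infty)$ with the stated behaviour at the endpoints.

By \eqref{Expansion}, this solution satisfies $D^\alpha F_{\alpha\beta} = -D_\beta h$. Since $D^\beta D^\alpha F_{\alpha\beta} = \frac12 [F^{\beta\alpha},F_{\alpha\beta}] = 0$, we obtain the linear wave equation $D^\beta D_\beta h = 0$. The constraints \eqref{Constraints} say that $h$ and $D_0 h = D^j F_{0j}$ vanish at $t = 0$. Hence $h = 0$, and \eqref{YM} holds.

Finally, the operators $\sigma^j \partial_j$ and $\sigma^\alpha [A_\alpha,\cdot]$ are skew-symmetric on $L^2$. So \eqref{Weyl} conserves $\norm{\Phi(t)}_{L^2} = \norm{F(t)}_{L^2}$.
\end{proof}

The next lemma is a version of \cite[Proposition 1.2]{KM95}.

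\begin{lemma}\label{Density}
For every finite-energy Lorenz-gauge $H^s$ data set there are Lorenz-gauge data sets $(a^m,\dot a^m)$ in $H^\infty$ with $(a^m,\dot a^m,f^m) \to (a,\dot a,f)$ in $H^s \times H^{s-1} \times L^2$.
\end{lemma}

\begin{proof}
Let $\eta_m$ be standard mollifiers and $a^m = \eta_m * a$. Then $a^m \to a$ in $H^s \subset L^3 \cap L^4$. Since $\partial_i a_j - \partial_j a_i = f_{ij} - [a_i,a_j] \in L^2$, it follows that $f^m_{ij} \to f_{ij}$ in $L^2$.

Write $e = (f_{01},f_{02},f_{03})$ and $D_i^m = \partial_i + [a_i^m,\cdot]$. For $\g$-valued $\psi$ in $\dot H^1 = \{ \psi \in L^6 : \nabla\psi \in L^2 \}$, skew-adjointness of the commutator gives
\[
  \norm{\psi}_{L^6} \lesssim \bigl\Vert \nabla\abs{\psi} \bigr\Vert_{L^2} \le \norm{\mathbf D^m \psi}_{L^2},
\]
uniformly in $m$. As $a^m \in L^3$, the last expression is an equivalent norm on $\dot H^1$, so $\mathbf D^m \dot H^1$ is closed in $L^2$. Let $\mathbf D^m \psi^m$ be the orthogonal projection of $\eta_m * e$ onto this subspace. Then $e^m = \eta_m * e - \mathbf D^m\psi^m$ satisfies $\mathbf D^m \cdot e^m = 0$. This equation shows that $\nabla\psi^m \in H^k$ implies $\Delta\psi^m \in H^k$. By induction $\nabla\psi^m \in H^\infty$, and so $e^m \in H^\infty$.

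By the second constraint in \eqref{Constraints}, for all $\psi \in \dot H^1$,
\[
  \angles{\eta_m * e, \mathbf D^m\psi} = \angles{\eta_m * e - e, \mathbf D^m\psi} + \angles{e_i,[a_i^m - a_i,\psi]}.
\]
Taking $\psi = \psi^m$ gives
\[
  \norm{\mathbf D^m\psi^m}_{L^2} \lesssim \norm{\eta_m * e - e}_{L^2} + \norm{e}_{L^2}\norm{a^m - a}_{L^3} \to 0.
\]
Thus $e^m \to e$ in $L^2$. It remains to set $\dot a_0^m = \partial^i a_i^m$ and $\dot a_i^m = e_i^m + \partial_i a_0^m - [a_0^m,a_i^m]$. Then $f^m_{0i} = e^m_i$, the constraints hold, and $\dot a^m \to \dot a$ in $H^{s-1}$.
\end{proof}

\section{Local well-posedness}\label{LWP}

We shall solve \eqref{Wave} and \eqref{Weyl} by iteration. The iterates need not satisfy \eqref{Lorenz}, so in the two null terms we replace $A$ by
\[
  A^\sharp_0 = A_0, \qquad A^\sharp_j = A_j - \partial_j \Delta^{-1} P (\partial^\alpha A_\alpha),
\]
where $P$ is the spatial Fourier projection onto $\abs{\xi} \ge 1$. Then
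\begin{equation}\label{Sharp}
  P(\partial^\alpha A^\sharp_\alpha) = 0,
\end{equation}
and $A^\sharp = A$ whenever \eqref{Lorenz} holds. The system to be iterated is
\begin{equation}\label{System}
\left\{
\begin{aligned}
  \square A_\beta &= -[A^\sharp_\alpha,\partial^\alpha A_\beta] - [A^\alpha,F^\Phi_{\alpha\beta}],
  \\
  \sigma^\alpha \partial_\alpha \Phi &= -\sigma^\alpha [A^\sharp_\alpha,\Phi],
\end{aligned}
\right.
\end{equation}
for independent unknowns $U = (A,\Phi)$. Its Cauchy data $U_0 = (A,\partial_t A,\Phi)(0)$ are measured in
\[
  \mathbf H^k = H^{s+k} \times H^{s+k-1} \times H^k.
\]
By section \ref{Eqs}, every solution of \eqref{YM} and \eqref{Lorenz} in the class \eqref{SolutionSpace} yields a solution $(A,\Phi[F])$ of \eqref{System}.

\begin{definition}\label{Spaces}
Let $\widetilde u$ denote the space-time Fourier transform. The spaces $H^{r,b}$, $Y^b$ and $Z$ are defined by the norms
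\begin{gather*}
  \norm{u}_{H^{r,b}} = \norm{\angles{\xi}^r L^b \widetilde u}_{L^2},
  \qquad
  \norm{\Phi}_{Y^b} = \norm{\angles{M}^b \widetilde\Phi}_{L^2},
  \\
  \norm{(A,\Phi)}_Z = \norm{A}_{H^{s,3/4}} + \norm{\partial_t A}_{H^{s-1,3/4}} + \norm{\Phi}_{Y^{3/4}}.
\end{gather*}
Their restrictions to a time slab, such as $Z(S_T)$, carry the quotient norms. The subspace in Theorem \ref{MainThm}(i) consists of the pairs $(A,F)$ with $(A,\Phi[F]) \in Z(S_T)$.
\end{definition}

Since $\angles{M} \ge L$, we have $Y^{3/4} \subset H^{0,3/4}$. Since $3/4 > 1/2$, the map $(A,\Phi) \mapsto (A,\partial_t A,\Phi)$ is bounded from $Z(S_T)$ into $C([-T,T];\mathbf H^0)$.

\begin{theorem}\label{LWPThm}
For every $R > 0$ there is a $T > 0$ such that \eqref{System} has a solution $U \in Z(S_T)$ for all data with $\norm{U_0}_{\mathbf H^0} \le R$, and $U_0 \mapsto U$ is Lipschitz on this ball. If also $U_0 \in \mathbf H^k$, then $\nabla^\gamma U \in Z(S_T)$ for $\abs{\gamma} \le k$.

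If two solutions on an open time interval belong to $Z$ on its compact subintervals and have the same Cauchy data at one time, then they are equal.
\end{theorem}

The proof combines the standard linear theory of these spaces with three bilinear estimates.

\begin{lemma}\label{Linear}
Let $0 < T < 1/2$, $U_0 \in \mathbf H^0$, $J \in H^{s-1,-1/5}(S_T)$ and $\Theta \in Y^{-1/5}(S_T)$. The equations $\square A = J$, $\sigma^\alpha\partial_\alpha\Phi = \Theta$ have a unique solution in $Z(S_T)$ with data $U_0$, and
\[
  \norm{(A,\Phi)}_{Z(S_T)} \le C \norm{U_0}_{\mathbf H^0} + \varepsilon(T) \bigl( \norm{J}_{H^{s-1,-1/5}(S_T)} + \norm{\Theta}_{Y^{-1/5}(S_T)} \bigr),
\]
where $C$ is independent of $T$ and $\varepsilon(T) \to 0$ as $T \to 0$.
\end{lemma}

For $A$ this is \cite[Theorem 1]{Se}, with $\theta = 3/4$ and $\varepsilon = 1/20$. (That theorem prescribes the data at an end of the time interval; one moves them to the midpoint by adding a free wave.) For $\Phi$, projection onto the eigenspaces of $\sigma \cdot \xi$ reduces the statement to the usual $X^{s,b}$ estimate for $\partial_t \pm i\abs{\nabla}$; see \cite[Lemma 2.1]{GTV} or \cite[Section 2.6]{Tao06}.

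\begin{lemma}\label{Bilinear}
For $U = (A,\Phi)$ and $U' = (A',\Phi')$ in $Z$,
\begin{align}
  \label{Est1}
  \norm{[A^\alpha,F^{\Phi'}_{\alpha\beta}]}_{H^{s-1,-1/5}} &\lesssim \norm{U}_Z \norm{U'}_Z,
  \\
  \label{Est2}
  \norm{[A^\sharp_\alpha,\partial^\alpha A'_\beta]}_{H^{s-1,-1/5}} &\lesssim \norm{U}_Z \norm{U'}_Z,
  \\
  \label{Est3}
  \norm{\sigma^\alpha[A^\sharp_\alpha,\Phi']}_{Y^{-1/5}} &\lesssim \norm{U}_Z \norm{U'}_Z.
\end{align}
\end{lemma}

This is proved in section \ref{Nonlinear}. The three expressions are local in time, so the same estimates hold on every slab.

\begin{proof}[Proof of Theorem \ref{LWPThm}]
By Lemmas \ref{Linear} and \ref{Bilinear}, the Cauchy problem is equivalent to an equation $U = \mathcal S U_0 + \mathcal B(U,U)$ in $Z(S_T)$. Here $\mathcal S$ is linear, $\mathcal B$ is bilinear, both commute with spatial translations, and
\[
  \norm{\mathcal S U_0} \le C\norm{U_0}_{\mathbf H^0}, \qquad \norm{\mathcal B(U,U')} \le \delta(T) \norm{U}\norm{U'},
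\]
with $\delta(T) \to 0$ as $T \to 0$. Choose $T$ with $8CR\delta(T) \le 1$. Then $U \mapsto \mathcal S U_0 + \mathcal B(U,U)$ maps the ball of radius $2CR$ into itself with Lipschitz constant at most $1/2$. This gives existence and Lipschitz dependence.

If $U_0 \in \mathbf H^k$, the Picard iterates $U^m$, starting from $0$, satisfy by the Leibniz rule
\[
  \norm{\nabla^\gamma U^{m+1}} \le C\norm{U_0}_{\mathbf H^k} + \tfrac12 \norm{\nabla^\gamma U^m} + C_\gamma \sum_{0 < \mu < \gamma} \norm{\nabla^\mu U^m} \norm{\nabla^{\gamma-\mu} U^m}
\]
for $1 \le \abs{\gamma} \le k$. By induction on $\abs{\gamma}$, the sequences $\nabla^\gamma U^m$ are bounded in $Z(S_T)$. This space is reflexive, so $\nabla^\gamma U \in Z(S_T)$.

Finally, suppose that $U$ and $U'$ have the same Cauchy data at time $t_0$. On the slab $\abs{t - t_0} < T'$, for small $T'$, we have
\[
  \norm{U - U'} \le \delta(T') (\norm{U} + \norm{U'}) \norm{U - U'}.
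\]
The norms do not increase as the slab shrinks, so $U = U'$ near $t_0$. The set of times at which the Cauchy data agree is thus open, and by continuity it is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Take $T$ from Theorem \ref{LWPThm} for the radius $2R$, and let $(A,\Phi)$ be the solution of \eqref{System} with data $(a,\dot a,\Phi[f])$. We claim that
\begin{equation}\label{Claim}
  \partial^\alpha A_\alpha = 0, \quad \Phi = \Phi[F], \quad D^\alpha F_{\alpha\beta} = 0, \quad \norm{F(t)}_{L^2} = \norm{f}_{L^2},
\end{equation}
where $F = F[A]$.

Consider first a Lorenz-gauge data set in $H^\infty$ of norm at most $2R$. Let $A'$ be the solution on $I$ from Lemma \ref{Classical}. Then $(A',\Phi[F[A']])$ solves \eqref{System} and belongs to $Z$ on compact subintervals of $I$. By uniqueness it equals $(A,\Phi)$ on $I \cap (-T,T)$. By Theorem \ref{LWPThm}, $(A,\partial_t A)$ is bounded in $H^3 \times H^2$ on $[-T,T]$. So $I$ has no endpoint in $[-T,T]$, and \eqref{Claim} follows from Lemma \ref{Classical}.

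For general data satisfying \eqref{Ball}, take the approximations of Lemma \ref{Density}. For large $m$ their norms are at most $2R$, and the corresponding solutions satisfy $(A^m,\partial_t A^m,\Phi^m) \to (A,\partial_t A,\Phi)$ in $C([-T,T];\mathbf H^0)$. Hence $F[A^m] = F^{\Phi^m} \to F^\Phi$ in $C([-T,T];L^2)$, while $F[A^m] \to F[A]$ as distributions. Each statement in \eqref{Claim} now passes to the limit. This proves existence, \eqref{SolutionSpace} and (iv).

Parts (i) and (ii) follow from Theorem \ref{LWPThm}, because every solution of \eqref{YM} and \eqref{Lorenz} yields a solution of \eqref{System}. The same theorem gives $(A,\partial_t A,F) \in C([-T,T];\mathbf H^k)$ in (iii). The remaining time derivatives are obtained by differentiating \eqref{Wave} and \eqref{Weyl} in $t$ and using induction on $j$. Every product that occurs is covered by the Sobolev multiplication law $H^{s+k-l} \cdot H^{r+l} \subset H^{r-1}$, valid for $0 \le l \le k$ and $0 \le r \le s+k-l$.
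\end{proof}

\begin{remark}
Our uniqueness space differs from the one in \cite{ST}. The two constructions nevertheless give the same solution on their common interval of existence, since each gives the limit of smooth solutions.
\end{remark}

\section{Estimates for the bilinear terms}\label{Nonlinear}

It remains to prove Lemma \ref{Bilinear}. The only dispersive input is the Strichartz inequality \cite{Str,GV}
\[
  \norm{e^{\pm it\abs{\nabla}} g}_{L^q_t L^r_x} \lesssim \norm{g}_{H^{2/q}} \qquad \Bigl( 2 < q \le \infty, \quad \frac1q + \frac1r = \frac12 \Bigr).
\]
Let $b > 1/2$. Splitting $\widetilde u$ according to the sign of $\tau$, we can write $u = \sum_\pm \int e^{it\lambda} e^{\pm it\abs{\nabla}} g_\lambda^\pm \, d\lambda$, where $\int \norm{g^\pm_\lambda}_{H^{2/q}} \, d\lambda \lesssim \norm{u}_{H^{2/q,b}}$ by Cauchy-Schwarz. Hence, for the same $q$ and $r$,
\begin{equation}\label{Strichartz}
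  \norm{u}_{L^q_t L^r_x} \lesssim \norm{u}_{H^{2/q,b}}.
\end{equation}
The case $q = \infty$ and the identity $H^{0,0} = L^2$ give
\begin{equation}\label{Energy}
  \norm{u}_{L^p_t L^2_x} \lesssim \norm{u}_{H^{0,b}} \qquad (2 \le p \le \infty).
\end{equation}

We expand in a basis of $\g$ and treat the two columns of $\Phi'$ separately. The commutators then become sums of ordinary products of scalar or $\C^2$-valued functions. All three estimates are proved by pairing with a Schwartz function $w$.

\subsection{The term without null structure}

The weight of $H^{0,3/4}$ is even, so this space is invariant under complex conjugation, and $\norm{F^{\Phi'}}_{H^{0,3/4}} \lesssim \norm{\Phi'}_{Y^{3/4}}$. Thus \eqref{Est1} reduces to
\begin{equation}\label{Plain}
  \norm{uvw}_{L^1(\R^{1+3})} \lesssim \norm{u}_{H^{s,3/4}} \norm{v}_{H^{0,3/4}} \norm{w}_{H^{1-s,1/5}}.
\end{equation}
By \eqref{Strichartz}, $H^{1/2,3/4} \subset L^4(\R^{1+3})$. Interpolating with $H^{0,0} = L^2$, with parameter $2(1-s)$, and noting that $\frac32(1-s) < \frac15$, we get
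\[
  H^{1-s,1/5} \subset H^{1-s,3(1-s)/2} \subset L^{2/s}(\R^{1+3}).
\]
By H\"older's inequality, the left side of \eqref{Plain} is at most
\[
  \norm{u}_{L_t^{2/s} L_x^{2/(1-s)}} \norm{v}_{L_t^{1/(1-s)} L_x^2} \norm{w}_{L_t^{2/s} L_x^{2/s}}.
\]
Now \eqref{Plain} follows from \eqref{Strichartz} and \eqref{Energy}.

\subsection{Null terms I: A convolution inequality}

We use the notation of section \ref{Null}. For nonnegative functions on $\R^{1+3}$, put
\[
  \Lambda(g_0,g_1,g_2) = \iint N^{-1/5} g_0(\zeta_1 + \zeta_2) \, g_1(\zeta_1) \, g_2(\zeta_2) \, d\zeta_1 \, d\zeta_2.
\]

\begin{lemma}\label{Convolution}
We have
\[
  \Lambda(g_0,g_1,g_2) \lesssim \norm{g_0}_{L^2} \, \norm{\angles{\xi}^{7/8} L^{11/20} g_1}_{L^2} \, \norm{L^{11/20} g_2}_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\rho = 121/120$, so that $\frac{2}{15} + \frac78 = \rho$ and $\frac15 + \frac{21}{16} = \frac32\rho$. Then
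\begin{equation}\label{Split}
  N^{-1/5} N_1^{-7/8} \le N_1^{-\rho} + N_0^{-3\rho/2} + N_2^{-3\rho/2}.
\end{equation}
Indeed, if $N \ge N_1^{2/3}$, the left side is at most $N_1^{-\rho}$. Otherwise it is at most $N^{-3\rho/2}$, and $N$ equals $N_0$ or $N_2$.

By monotone convergence we may assume that the $g_j$ are bounded and compactly supported. Let $u_0,u_1,u_2$ have Fourier transforms $g_0$, $\angles{\xi}^{7/8}g_1$, $g_2$, and let $1/q = 1/2 - 1/240$. By \eqref{Split}, Plancherel's theorem and H\"older's inequality,
\begin{align*}
  \Lambda(g_0,g_1,g_2) \lesssim {}& \norm{u_0}_{L^2_t L^2_x} \norm{\angles{\nabla}^{-\rho} u_1}_{L^q_t L^\infty_x} \norm{u_2}_{L^{240}_t L^2_x}
  \\
  &+ \norm{\angles{\nabla}^{-3\rho/2} u_0}_{L^2_t L^\infty_x} \norm{u_1}_{L^2_t L^2_x} \norm{u_2}_{L^\infty_t L^2_x}
  \\
  &+ \norm{u_0}_{L^2_t L^2_x} \norm{u_1}_{L^2_t L^2_x} \norm{\angles{\nabla}^{-3\rho/2} u_2}_{L^\infty_t L^\infty_x}.
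\end{align*}
Since $\rho - 2/q = 1/60 > 3/240$, Sobolev embedding and \eqref{Strichartz} give
\[
  \norm{\angles{\nabla}^{-\rho} u_1}_{L^q_t L^\infty_x} \lesssim \norm{\angles{\nabla}^{-2/q} u_1}_{L^q_t L^{240}_x} \lesssim \norm{u_1}_{H^{0,11/20}}.
\]
The other factors are controlled by \eqref{Energy} and the embedding $H^{3\rho/2} \subset L^\infty$. Each of the three terms is therefore $\lesssim \norm{u_0}_{L^2} \norm{u_1}_{H^{0,11/20}} \norm{u_2}_{H^{0,11/20}}$.
\end{proof}

\subsection{Null terms II: Proof of \eqref{Est2} and \eqref{Est3}}

Let $V = (V_\alpha)$ be one component of $A^\sharp$ in the basis of $\g$. By the definition of $A^\sharp$,
\[
  \norm{V}_{H^{s,3/4}} \lesssim \norm{A}_{H^{s,3/4}} + \norm{\partial_t A}_{H^{s-1,3/4}} \le \norm{U}_Z.
\]
By \eqref{Sharp}, $c = \widetilde V(\zeta_1)$ satisfies the hypothesis of Lemma \ref{Symbols} for almost every $\zeta_1$. Since $N_2 \lesssim N_0N_1$, we also have
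\begin{equation}\label{Peetre}
  1 \lesssim N_0^{1-s} N_1^{1-s} N_2^{s-1}.
\end{equation}
By \eqref{Peetre} and Young's inequality, the two pairings below are given by absolutely convergent integrals in Fourier space, so the symbol bounds can be applied under the integral sign. Note also that $\frac{11}{20} + \frac15 = \frac34$.

For \eqref{Est2}, let $\phi$ be a component of $A'_\beta$. By \eqref{WaveSymbol}, \eqref{Peetre} and Lemma \ref{Convolution},
\begin{align*}
  \abs{\angles{V^\alpha \partial_\alpha \phi, w}}
  &\lesssim \Lambda\bigl( \angles{\xi}^{1-s} L^{1/5} \abs{\widetilde w}, \; \angles{\xi}^{1-s} L^{1/5} \abs{\widetilde V}, \; \angles{\xi}^{s-1} L^{1/5} \abs{\zeta} \abs{\widetilde\phi} \bigr)
  \\
  &\lesssim \norm{w}_{H^{1-s,1/5}} \norm{V}_{H^{15/8-s,3/4}} \norm{\partial\phi}_{H^{s-1,3/4}}.
\end{align*}
Since $s \ge 15/16$, we have $15/8 - s \le s$, and \eqref{Est2} follows by duality.

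For \eqref{Est3}, let $\psi$ be a $\C^2$-valued component of $\Phi'$. By \eqref{WeylSymbol} and Lemma \ref{Convolution}, and since $L \le \angles{M}$,
\begin{align*}
  \abs{\angles{\sigma^\alpha V_\alpha \psi, w}}
  &\lesssim \Lambda\bigl( \abs{\angles{M}^{1/5} \widetilde w}, \; L^{1/5} \abs{\widetilde V}, \; \abs{\angles{M}^{1/5} \widetilde\psi} \bigr)
  \\
  &\lesssim \norm{w}_{Y^{1/5}} \norm{V}_{H^{7/8,3/4}} \norm{\psi}_{Y^{3/4}}.
\end{align*}
Since $s \ge 7/8$, this gives \eqref{Est3}. Lemma \ref{Bilinear} is proved, and with it Theorem \ref{MainThm}. \qed

\begin{thebibliography}{99}

\bibitem{DFS} P.~D'Ancona, D.~Foschi and S.~Selberg, \emph{Null structure and almost optimal local well-posedness of the Maxwell-Dirac system}, Amer. J. Math. \textbf{132} (2010), 771--839.

\bibitem{Atlas} P.~D'Ancona, D.~Foschi and S.~Selberg, \emph{Atlas of products for wave-Sobolev spaces on $\R^{1+3}$}, Trans. Amer. Math. Soc. \textbf{364} (2012), 31--63.

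\bibitem{EM} D.~M.~Eardley and V.~Moncrief, \emph{The global existence of Yang-Mills-Higgs fields in $4$-dimensional Minkowski space, I and II}, Comm. Math. Phys. \textbf{83} (1982), 171--212.

\bibitem{GTV} J.~Ginibre, Y.~Tsutsumi and G.~Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. \textbf{151} (1997), 384--436.

\bibitem{GV} J.~Ginibre and G.~Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. \textbf{133} (1995), 50--68.

\bibitem{HO} H.~Huh and S.-J.~Oh, \emph{Low regularity solutions to the Chern-Simons-Dirac and the Chern-Simons-Higgs equations in the Lorenz gauge}, Comm. Partial Differential Equations \textbf{41} (2016), 375--397.

\bibitem{KM95} S.~Klainerman and M.~Machedon, \emph{Finite energy solutions of the Yang-Mills equations in $\R^{3+1}$}, Ann. of Math. (2) \textbf{142} (1995), 39--119.

\bibitem{KS} S.~Klainerman and S.~Selberg, \emph{Bilinear estimates and applications to nonlinear wave equations}, Commun. Contemp. Math. \textbf{4} (2002), 223--295.

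\bibitem{LU} O.~Laporte and G.~E.~Uhlenbeck, \emph{Application of spinor analysis to the Maxwell and Dirac equations}, Phys. Rev. \textbf{37} (1931), 1380--1397.

\bibitem{Oh} S.-J.~Oh, \emph{Finite energy global well-posedness of the Yang-Mills equations on $\R^{1+3}$: an approach using the Yang-Mills heat flow}, Duke Math. J. \textbf{164} (2015), 1669--1732.

\bibitem{Pe17} H.~Pecher, \emph{Low regularity local well-posedness for the Yang-Mills equation in Lorenz gauge}, arXiv:1703.01949.

\bibitem{Pe21} H.~Pecher, \emph{Local well-posedness of the coupled Yang-Mills and Dirac system for low regularity data}, arXiv:2103.06770.

\bibitem{PR} R.~Penrose and W.~Rindler, \emph{Spinors and space-time}, Vol.~1, Cambridge University Press, 1984.

\bibitem{Segal} I.~Segal, \emph{The Cauchy problem for the Yang-Mills equations}, J. Funct. Anal. \textbf{33} (1979), 175--194.

\bibitem{Se} S.~Selberg, \emph{On an estimate for the wave equation and applications to nonlinear problems}, Differential Integral Equations \textbf{15} (2002), 213--236; arXiv:math/0101119.

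\bibitem{ST} S.~Selberg and A.~Tesfahun, \emph{Null structure and local well-posedness in the energy class for the Yang-Mills equations in Lorenz gauge}, J. Eur. Math. Soc. \textbf{18} (2016), 1729--1752. The range of $s$ quoted here is that of the September 2013 preprint, arXiv:1309.1977.

\bibitem{Sogge} C.~D.~Sogge, \emph{Lectures on non-linear wave equations}, 2nd ed., International Press, 2008.

\bibitem{Str} R.~S.~Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{Tao03} T.~Tao, \emph{Local well-posedness of the Yang-Mills equation in the temporal gauge below the energy norm}, J. Differential Equations \textbf{189} (2003), 366--382.

\bibitem{Tao06} T.~Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series in Mathematics 106, American Mathematical Society, 2006.

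\bibitem{Te} A.~Tesfahun, \emph{Local well-posedness of Yang-Mills equations in Lorenz gauge below the energy norm}, NoDEA Nonlinear Differential Equations Appl. \textbf{22} (2015), 849--875; arXiv:1408.5363.

\end{thebibliography}

\end{document}
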